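\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Bimod}{\mathsf{Bimod}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Alg}[1]{{#1}\textsf{-alg}}
\newcommand{\Ps}[1]{\textsf{Ps-}{#1}\textsf{-alg}}
\newcommand{\To}{\Rightarrow}

\begin{document}

\begin{center}
{\Large\bf From universal elements to adjoint pseudo-algebras}
\vskip5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
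We give a short proof of Hermida's theorem that coherent structure can be
traded for a universal property. For a 2-monad $T$ compatible with the
bimodules of a 2-category $\K$, the theorem provides a 2-monad $S$ on the
2-category $\LL$ of normal lax algebras in bimodules such that:
\begin{itemize}
\item $S$ is lax idempotent, and its pseudo-algebras are the representable
objects of $\LL$ with invertible associator.
\item $S$ and $T$ have 2-equivalent 2-categories of pseudo-algebras, and
likewise of strict algebras.
\end{itemize}
We derive all of this from one construction. A universal element of a lax
algebra gives a reflection of the free $T$-algebra onto it, and this reflection
lifts from $\K$ to $\LL$ exactly when the associator is invertible.
\end{abstract}

\tableofcontents

\section{Introduction}

A monoidal category can be specified in two ways. We may list its tensor
products and constraints, and impose coherence axioms. Or we may give a
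multicategory, and ask that it have enough universal arrows and that these be
closed under composition \cite{Her00}. Both descriptions are those of a
pseudo-algebra for a 2-monad. In the second, however, the 2-monad
$(S,\zeta,\nu)$ has the \emph{adjoint-pseudo-algebra property} (it is \emph{lax
idempotent}): $\nu_M\dashv\zeta_{SM}$ with identity counit, for every $M$. A
pseudo-algebra structure is then merely a reflection onto the unit, and no
coherence axioms are left to check.

Hermida \cite{Her01} showed that this passage is available in general. Let $T$
be a cartesian 2-monad on a 2-category $\K$, compatible with bimodules and
their Kleisli objects (Assumption~\ref{ass}). Let $\LL$ be the 2-category of
normal lax algebras for $T$ in the bicategory of bimodules. His theorem says:
\begin{enumerate}
\item The 2-functor $R:\Alg{T}\to\LL$ which views a strict algebra as a
representable bimodule has a left 2-adjoint $F$ (Proposition~\ref{prop:free}).
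\item The 2-monad $S=RF$ has the adjoint-pseudo-algebra property
(Theorem~\ref{thm:kz}).
\item An object of $\LL$ carries a pseudo-$S$-algebra structure if and only if
its bimodule is representable and its multiplication is invertible
(Theorem~\ref{thm:rep}).
\item There are 2-equivalences $\Ps{S}\simeq\Ps{T}$ and $\Alg{S}\simeq\Alg{T}$
(Theorem~\ref{thm:monadicity}).
\end{enumerate}

The only earlier proof of the whole theorem known to us is the original. It
uses a Beck--Chevalley lemma to carry $T$ over to bimodules and compares two
descriptions of $\LL$. It then gives three separate arguments by pasting of
bimodule cells, one for (2) and one for each direction of (3). We prove the
same theorem under the same hypotheses. We calculate with elements of
bimodules, which makes the preliminary steps unnecessary, and we replace the
three arguments by one statement (Proposition~\ref{prop:key}):

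\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
A universal element of $M\in\LL$ gives a left adjoint in $\K$ to the unit
$M\to SM$. The adjunction lifts to $\LL$ if and only if the associator of $M$
is invertible.
\end{minipage}}
\end{center}

\noindent
For multicategories, the left adjoint takes a list to its tensor product, and
the unit of the adjunction is the universal arrow. Each equation to be checked
is an axiom of $M$ evaluated at that arrow. The statement assumes nothing about
the associator, so it serves for both directions of (3). Its special case for
strict algebras is (2), and (4) follows by reading off the constraints.

Several ingredients are known. The definitions of $\LL$ and $F$ are Hermida's.
The category object from which $F$ is built comes from the theory of Burroni's
$T$-categories \cite{Bur71,Lei04}. The correspondence between representable lax
algebras and colax $T$-algebras is treated by Cruttwell and Shulman
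\cite[\S9]{CS10}. The adjunction in $\K$ is a form of the one which Lack
obtains from codescent objects in \cite{Lac02} and \cite[\S8]{Lac14}; see also
\cite{Hir23,Ste25}. The criterion for lifting it is a variant of Kelly's
doctrinal adjunction \cite{Kel74}. We prove what we need of each of these. Our
contribution is the reduction of Hermida's theorem to the boxed statement,
together with its short proof. The one result we import is the standard
description of pseudo-algebras for a lax idempotent 2-monad, stated in
\S\ref{sec:monadicity}.

\vspace{1ex}
\noindent\underline{\textbf{Overview of the paper}:}
In \S\ref{sec:prelim} we fix the notation and the hypotheses. In
\S\ref{sec:lax} we describe $\LL$ by elements and locate the
pseudo-$T$-algebras in it. In \S\ref{sec:free} we construct $F$. The main
argument is in \S\ref{sec:reflection}, and \S\ref{sec:monadicity} draws the
conclusions.

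\section{Preliminaries on bimodules and their elements}
\label{sec:prelim}

Let $(T,\eta,\mu)$ be a 2-monad on $\K$. Juxtaposition denotes composition of
1-cells and whiskering, and a dot denotes vertical composition. The functor $T$
applies only to the symbol or bracket following it. We omit the subscripts of
$\eta$ and $\mu$ when the types determine them.

Given a span $X\xleftarrow{d}M\xrightarrow{c}Y$, an \textbf{element} of $M$ at
stage $Z$ is a 1-cell $\varphi:Z\to M$. We write $\varphi\in M(x,y)$ when
$d\varphi=x$ and $c\varphi=y$. The span is a \textbf{bimodule} if each
$\K(Z,-)$ takes it to a two-sided discrete fibration \cite{Str74}. Thus 2-cells
act on elements from both sides, $\varphi\mapsto\gamma\cdot\varphi\cdot\beta$,
compatibly with change of stage. For $\varphi\in M(x,y)$,
$\varphi'\in M(x',y')$, $\beta:x\To x'$ and $\gamma:y\To y'$, there is at most
one 2-cell $\varphi\To\varphi'$ over $(\beta,\gamma)$, and
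\begin{equation}\label{eq:over}
\text{there is a 2-cell $\varphi\To\varphi'$ over $(\beta,\gamma)$}
\quad\Longleftrightarrow\quad \gamma\cdot\varphi=\varphi'\cdot\beta .
\end{equation}

Since 1-cells act on 2-cells, \eqref{eq:over} shows that every map of spans
between bimodules is equivariant. A map of spans
$(\varphi,\psi)\mapsto\psi\circ\varphi$ from a pullback $M\times_YN$ of
bimodules to a bimodule is equivariant for the same reason. It is also
\emph{balanced}:
$(\psi\cdot\delta)\circ\varphi=\psi\circ(\delta\cdot\varphi)$, because there is
a 2-cell $(\varphi,\psi\cdot\delta)\To(\delta\cdot\varphi,\psi)$ over
identities. The composite bimodule $M\bullet N$ classifies balanced maps, so
bimodule maps out of $M\bullet N$ are simply maps of spans out of
$M\times_YN$.

For $a:X\to Y$, the \textbf{representable} bimodule $a_\#$ is the comma object
$a\downarrow 1_Y$, so that $a_\#(x,y)$ is the set of 2-cells $ax\To y$. An
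isomorphism $a_\#\cong M$ amounts to a \textbf{universal element}
$\pi\in M(1_X,a)$: one such that every element of $M(x,y)$, at every stage, is
$\gamma\cdot\pi x$ for a unique $\gamma:ax\To y$. By \eqref{eq:over},
$\pi x'\cdot\beta=a\beta\cdot\pi x$ for $\beta:x\To x'$.

By the above, a monad in the bicategory $\Bimod(\K)$ of bimodules is a category
object in $\K$ whose underlying span $Y\xleftarrow{d}P\xrightarrow{c}Y$ is a
bimodule. A \textbf{cocone} on it is a 1-cell $J:Y\to B$ with a 2-cell
$\rho:Jd\To Jc$ which takes identities of $P$ to identities and composites to
composites. A morphism of cocones $(J,\rho)\to(J',\rho')$ is a 2-cell
$\theta:J\To J'$ with $\theta c\cdot\rho=\rho'\cdot\theta d$. A cocone is a
\textbf{representable Kleisli object} if, for every $C$, composition with it is
an isomorphism from $\K(B,C)$ to the category of cocones with vertex $C$. In
that case:
\begin{equation}\label{eq:detect}
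\parbox{0.85\textwidth}{a 2-cell $\theta$ between 1-cells out of $B$ is
determined by $\theta J$, and it is invertible, or an identity, exactly when
$\theta J$ is.}
\end{equation}

We work throughout under the hypotheses of \cite{Her01}.

\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item $\K$ has comma objects, pullbacks of fibrations and cofibrations, and the
stable coidentifiers needed to compose bimodules.
\item $T$ preserves pullbacks, comma objects, bimodules and their composites.
The naturality squares of $\eta$ and $\mu$ are pullbacks.
\item Monads in $\Bimod(\K)$ have representable Kleisli objects, and $T$
preserves them.
\end{enumerate}
\end{assumption}

It follows that $T$ preserves the actions on elements, by \eqref{eq:over}, and
that it takes universal elements to universal elements. Also,
\eqref{eq:detect} holds for $TJ$ as well as for $J$.

\section{Lax algebras vs.\ pseudo-algebras}
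\label{sec:lax}

Written in terms of elements, the definitions of \cite[\S4]{Her01} read as
follows.

\begin{definition}\label{def:L}
A \textbf{lax algebra} is a bimodule $TX\xleftarrow{d}M\xrightarrow{c}X$ with
an element $e\in M(\eta,1_X)$ and a 1-cell $m:M_2=TM\times_{TX}M\to M$, written
\[
\varphi\in TM(u,v),\quad\psi\in M(v,x)\quad\longmapsto\quad
\psi\circ\varphi\in M(\mu u,x).
\]
We also write $\circ$ for $Tm$ and $T^2m$. The axioms are
\begin{equation}\label{eq:axioms}
ex\circ\eta\psi=\psi,\qquad \psi\circ Te\,v=\psi,\qquad
(\psi\circ\varphi)\circ\mu\chi=\psi\circ(\varphi\circ\chi),
\end{equation}
where $\chi\in T^2M(w,u)$. The lax algebra is \textbf{normal} if
$\gamma\mapsto\gamma\cdot ex$ is a bijection from 2-cells $x\To y$ to
$M(\eta x,y)$, for all $x$ and $y$.

The objects of $\LL$ are the normal lax algebras. A morphism $f:M\to M'$
consists of 1-cells $X\to X'$ and $M\to M'$, both written $f$, such that
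$f\psi\in M'(Tf\,v,fx)$ and $e$ and $\circ$ are preserved. A 2-cell
$\theta:f\To g$ is a 2-cell between the 1-cells $X\to X'$ such that
$\theta x\cdot f\psi=g\psi\cdot T\theta\,v$ for all $\psi\in M(v,x)$.
\end{definition}

Here $e$ and $m$ are the structure cells $\mathsf{Hom}_X\To\eta_\#\bullet M$
and $TM\bullet M\To\mu_\#\bullet M$ of \cite{Her01}. Normality asks that the
first be invertible. (It is taken to be an identity in \cite{Her01}, which is a
choice of representative for $\eta_\#\bullet M$.) A 2-cell of $\LL$ is
invertible, or an identity, exactly when it is so in $\K$.

A \textbf{colax $T$-algebra} is a 1-cell $a:TX\to X$ with 2-cells
$\kappa:a\eta\To1$ and $\alpha:a\mu\To aTa$ such that
\begin{equation}\label{eq:colax}
\kappa a\cdot\alpha\eta=1,\qquad aT\kappa\cdot\alpha T\eta=1,\qquad
\alpha T^2a\cdot\alpha\mu=aT\alpha\cdot\alpha T\mu .
\end{equation}
It is a pseudo-algebra if $\kappa$ and $\alpha$ are invertible, and strict if
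they are identities. A \textbf{lax morphism} is a 1-cell $f$ with a 2-cell
$\bar f:a'Tf\To fa$ such that
\begin{equation}\label{eq:laxmor}
f\kappa\cdot\bar f\eta=\kappa'f,\qquad
f\alpha\cdot\bar f\mu=\bar f\,Ta\cdot a'T\bar f\cdot\alpha'T^2f .
\end{equation}
It is strong if $\bar f$ is invertible, and strict if $\bar f$ is an identity.
An algebra 2-cell $\theta:f\To g$ satisfies
$\theta a\cdot\bar f=\bar g\cdot a'T\theta$. We write $\Alg{T}$ for strict
algebras and strict morphisms, $\Ps{T}$ for pseudo-algebras and strong
morphisms, and $\Ps{T}_l$ for pseudo-algebras and lax morphisms.

Let $\Rep$ be the 2-category whose objects are triples $(M,a,\pi)$, with
$M\in\LL$ and $\pi\in M(1_{TX},a)$ universal, and whose morphisms and 2-cells
are those of $\LL$. For its objects and morphisms, define $\kappa$, the
\textbf{associator} $\alpha$, and $\bar f$ by
\begin{equation}\label{eq:dict}
e=\kappa\cdot\pi\eta,\qquad \pi Ta\circ T\pi=\alpha\cdot\pi\mu,\qquad
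f\pi=\bar f\cdot\pi'Tf .
\end{equation}

\begin{lemma}\label{lem:dict}
The equations \eqref{eq:dict} define a 2-functor from $\Rep$ to the 2-category
of colax $T$-algebras with invertible $\kappa$, lax morphisms and algebra
2-cells. It is surjective on objects and an isomorphism on hom-categories.
\end{lemma}

\begin{proof}
Fix a bimodule $M$ with universal element $\pi$. To give $e$ is to give
$\kappa$, and normality says that $\kappa$ is invertible. Since $T\pi$ is
universal and $\circ$ is equivariant and balanced, to give $m$ is to give
$\alpha$, the two being related by
\begin{equation}\label{eq:comp}
(\gamma\cdot\pi v)\circ(\beta\cdot T\pi\,u)
=\gamma\cdot a\beta\cdot\alpha u\cdot\pi\mu u .
\end{equation}
Likewise, to extend $f:X\to X'$ to a map of spans $M\to M'$ is to give
$\bar f$.

Both sides of every axiom in Definition~\ref{def:L} are equivariant and
balanced, so it is enough to test the axioms on universal elements. Using
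\eqref{eq:comp}, $\eta\pi=T\pi\,\eta$ and $\mu T^2\pi=T\pi\,\mu$, we find
\begin{align*}
ea\circ\eta\pi&=\kappa a\cdot\alpha\eta\cdot\pi,\\
\pi\circ Te&=aT\kappa\cdot\alpha T\eta\cdot\pi,\\
(\pi Ta\,T^2a\circ T\pi\,T^2a)\circ\mu T^2\pi
 &=\alpha T^2a\cdot\alpha\mu\cdot\pi\mu\mu,\\
\pi Ta\,T^2a\circ(T\pi\,T^2a\circ T^2\pi)
 &=aT\alpha\cdot\alpha T\mu\cdot\pi\mu T\mu .
\end{align*}
So \eqref{eq:axioms} is \eqref{eq:colax}. In the same way, the equations
$fe=e'f$ and $f(\pi Ta\circ T\pi)=f\pi Ta\circ T(f\pi)$ are the equations
\eqref{eq:laxmor} acting on $\pi'\eta f$ and $\pi'\mu T^2f$. The equation
$\theta a\cdot f\pi=g\pi\cdot T\theta$ is the algebra 2-cell condition acting
on $\pi'Tf$. Finally, $\overline{gf}=g\bar f\cdot\bar g\,Tf$ and $\bar1=1$ by
\eqref{eq:dict}.
\end{proof}

By \eqref{eq:comp}, the cell $TM\bullet M\To\mu_\#\bullet M$ of a represented
lax algebra is the map $(aTa)_\#\To(a\mu)_\#$ given by precomposition with
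$\alpha$. It is therefore invertible exactly when $\alpha$ is.

For a pseudo-algebra $A$ with structure $a$, let $RA$ be the lax algebra $a_\#$
supplied by the lemma. Its \emph{canonical} universal element is the identity
2-cell of $a$. If $A$ is strict, then $e$ is an identity 2-cell, and the
composite of $\varphi:Ta\,u\To v$ and $\psi:av\To x$ is $\psi\cdot a\varphi$.

\section{Pseudo-algebras as reflections}

\subsection{The free $T$-algebra on a lax algebra}
\label{sec:free}

\begin{lemma}\label{lem:monad}
For $M\in\LL$, the span $P=(TX\xleftarrow{\mu Td}TM\xrightarrow{Tc}TX)$ is a
monad in $\Bimod(\K)$. Its identities are given by $Te$. Its composable pairs
are the pairs $(\mu\chi,\varphi)$ with $(\chi,\varphi)$ an element of $TM_2$,
and the composite of such a pair is $\varphi\circ\chi$.
\end{lemma}

\begin{proof}
The functor $T$ preserves $1_X\downarrow1_X$, and the naturality square of
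$\mu$ at the codomain map $1_X\downarrow1_X\to X$ is a pullback. This says that
$\mu_X$ is a discrete fibration. As $TM$ is a bimodule, so is $P$.

The naturality square of $\mu$ at $c$ is a pullback, which gives the
description of composable pairs. The square at $Tc$ then shows that composable
triples have the form $(\mu\mu\omega,\mu\chi,\varphi)$, with $\omega$ an
element of $T^3M$ composable with $\chi$. The two bracketings of such a triple
are $(\varphi\circ\chi)\circ T\mu\,\omega$ and
$\varphi\circ(\chi\circ\omega)$. The composites of $\varphi\in TM(u,v)$ with
identities are $Te\,v\circ T\eta\,\varphi$ and $\varphi\circ T^2e\,u$. So the
category axioms are the images of \eqref{eq:axioms} under $T$.
\end{proof}

Let $J:TX\to FM$, with 2-cell $\rho$, be the representable Kleisli object of
$P$. An element $\varphi\in TM(u,v)$ thus gives $\rho\varphi:J\mu u\To Jv$, and
the cocone equations are
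\begin{equation}\label{eq:cocone}
\rho Te=1,\qquad \rho(\varphi\circ\chi)=\rho\varphi\cdot\rho\mu\chi .
\end{equation}

\begin{proposition}\label{prop:free}
There is a strict algebra structure $\sigma$ on $FM$ with $\sigma TJ=J\mu$ and
$\sigma T\rho=\rho\mu$. This defines a left 2-adjoint $F$ to
$R:\Alg{T}\to\LL$.
\end{proposition}

\begin{proof}
All the structure maps of the category object $P$ are strict morphisms between
the free algebras $TX$, $TM$ and $TM_2$. Hence $(J\mu,\rho\mu)$ is a cocone on
$TP$, and it induces $\sigma$. The algebra axioms hold because they hold after
composition with the universal cocones $(J,\rho)$ and $(T^2J,T^2\rho)$.

Let $(A,a)$ be a strict algebra. Since $(TJ,T\rho)$ is universal, $h:FM\to A$
is a strict morphism exactly when $hJ$ is one and $h\rho$ is an algebra 2-cell.
Similarly, $\theta:h\To h'$ is an algebra 2-cell exactly when $\theta J$ is.
Thus $\Alg{T}(FM,A)$ is the category of cocones on $P$ in $\Alg{T}$ with
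vertex $A$.

By freeness, the data of such a cocone are $(aTf,aT\vartheta)$ for a unique
$f:X\to A$ and a unique $\vartheta:aTf\,d\To fc$. The pair $(f,\vartheta)$ is a
map of spans $M\to RA$. The cocone equations may be restricted to the
generators $X$ and $M_2$, where they read $\vartheta e=1$ and
$\vartheta(\psi\circ\varphi)=\vartheta\psi\cdot aT\vartheta\,\varphi$. These
say that $M\to RA$ is a morphism of $\LL$. In the same way, morphisms of
cocones restrict to the 2-cells $\theta:f\To f'$ with
$\theta c\cdot\vartheta=\vartheta'\cdot aT\theta\,d$, which are the 2-cells of
$\LL$. So $\Alg{T}(FM,A)\cong\LL(M,RA)$, 2-naturally in $A$.
\end{proof}

Write $\varepsilon$ for the counit, and $(S,\zeta,\nu)$ for the induced
2-monad, with $S=RF$ and $\nu=R\varepsilon F$. The unit $\zeta:M\to SM$ has
underlying 1-cell
\[
p=J\eta:X\to FM,
\]
which satisfies $\sigma Tp=J$. It takes $\psi\in M(u,x)$ to the 2-cell
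$\zeta\psi=\rho\eta\psi:Ju\To px$. As $\sigma T(\rho\eta)=\rho$, the fact that
$\zeta$ is a morphism reads
\begin{equation}\label{eq:zeta}
\zeta e=1,\qquad \zeta(\gamma\cdot\psi)=p\gamma\cdot\zeta\psi,\qquad
\zeta(\psi\circ\varphi)=\zeta\psi\cdot\rho\varphi .
\end{equation}
For $f:M\to M'$ we have $(Ff)p=p'f$. Since $Ff$ is strict, this gives
$(Ff)J=J'Tf$.

\subsection{Universal elements and left adjoints}
\label{sec:reflection}

An adjunction in $\K$ lifts to $\LL$ when it induces a bijection on all
elements, and not only on the unary ones.

\begin{lemma}\label{lem:lift}
Let $g:M\to N$ be a morphism of $\LL$. Suppose that its underlying 1-cell has a
left adjoint $q$ in $\K$, with unit $\tau$ and counit $\kappa$. The adjunction
lifts to $\LL$ if and only if all the maps
\[
t:M(Tq\,v,x)\to N(v,gx),\qquad t(\psi)=g\psi\cdot T\tau\,v,
\]
are bijective. The lift is then unique, and is given on $\omega\in N(v,y)$ by
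$t(q\omega)=\tau y\cdot\omega$.
\end{lemma}

\begin{proof}
If the adjunction lifts, then $\tau$ and $\kappa$ are 2-cells of $\LL$. The
condition on $\tau$ is the stated formula, and the triangle identities show
that $\omega\mapsto\kappa x\cdot q\omega$ is inverse to $t$.

Conversely, let $t$ be bijective and define $q\omega$ by the formula. This is
stable under change of stage, so it gives a map of spans $N\to M$. By
\eqref{eq:over}, $q\omega$ is the only element of $M(Tq\,v,qy)$ admitting a
2-cell $\omega\To gq\omega$ over $(T\tau\,v,\tau y)$. The 2-cell
$e\tau:e\To egq=geq$ therefore shows that $qe=eq$. Next, apply $T$ to the
2-cell $1_N\To gq$. For each $\varphi\in TN(u,v)$ we get a 2-cell
$\varphi\To Tg\,Tq\,\varphi$ over $(T^2\tau\,u,T\tau\,v)$. Composing in $N$
gives
\[
\omega\circ\varphi\;\To\;gq\omega\circ Tg\,Tq\,\varphi
=g(q\omega\circ Tq\,\varphi)
\qquad\text{over }(T\tau\,\mu u,\tau y).
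\]
Hence $q(\omega\circ\varphi)=q\omega\circ Tq\,\varphi$, and $q$ is a morphism.
By construction $\tau$ is a 2-cell of $\LL$. So is $\kappa$, because for
$\psi\in M(u,x)$ the triangle identity gives
\begin{equation}\label{eq:counit}
t(\kappa x\cdot qg\psi)=g\psi=t(\psi\cdot T\kappa\,u).
\end{equation}
\end{proof}

\begin{proposition}[The reflection]\label{prop:key}
Let $(M,a,\pi)\in\Rep$, with $\kappa$ and $\alpha$ as in \eqref{eq:dict}.
\begin{enumerate}
\item The 1-cell $p:X\to FM$ has a left adjoint $q$ in $\K$ with $qJ=a$. The
counit is $\kappa:qp=a\eta\To1$, and the unit $\tau$ satisfies
$\tau J=\zeta\pi$.
\item This adjunction lifts to an adjunction $q\dashv\zeta$ in $\LL$ if and
only if $\alpha$ is invertible. In that case $\bar q\,TJ=\alpha^{-1}$, where
$SM=RFM$ has its canonical universal element.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $\varphi\in TM(u,v)$, define $\lambda\varphi:a\mu u\To av$ by
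\[
\lambda\varphi\cdot\pi\mu u=\pi v\circ\varphi .
\]
The second axiom in \eqref{eq:axioms} gives $\lambda Te=1$. The third gives
\[
\pi v\circ(\varphi\circ\chi)=(\pi v\circ\varphi)\circ\mu\chi
=\lambda\varphi\cdot(\pi\mu u\circ\mu\chi),
\]
so $\lambda(\varphi\circ\chi)=\lambda\varphi\cdot\lambda\mu\chi$. Thus
$(a,\lambda)$ is a cocone, and it induces $q:FM\to X$ with $qJ=a$ and
$q\rho=\lambda$.

Applying $\zeta$ to the equation defining $\lambda$, we get from
\eqref{eq:zeta}
\[
p\lambda\varphi\cdot\zeta(\pi\mu u)=\zeta(\pi v)\cdot\rho\varphi .
\]
So $\zeta\pi:J\To pa$ is a morphism of cocones $(J,\rho)\to(pa,p\lambda)$, and
it induces $\tau:1\To pq$.

The first triangle identity is
$p\kappa\cdot\tau p=\zeta(\kappa\cdot\pi\eta)=\zeta e=1$. For the second, we
have $(\kappa q\cdot q\tau)J=\kappa a\cdot\lambda\eta\pi$, and the first axiom
in \eqref{eq:axioms} gives
\[
\kappa a\cdot\lambda\eta\pi\cdot\pi=\kappa a\cdot(\pi\eta a\circ\eta\pi)
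=ea\circ\eta\pi=\pi .
\]
Hence $\kappa q\cdot q\tau=1$, by universality of $\pi$ and \eqref{eq:detect}.

(2) Define $\xi:q\sigma\To aTq$, by transposition across $q\dashv p$, through
\begin{equation}\label{eq:xi}
p\xi\cdot\tau\sigma=\zeta(\pi Tq)\cdot\sigma T\tau .
\end{equation}
The map $t$ of Lemma~\ref{lem:lift}, for $g=\zeta$, is then
\[
t(\gamma\cdot\pi Tq\,v)=p(\gamma\cdot\xi v)\cdot\tau\sigma v .
\]
Identify its domain with the 2-cells $aTq\,v\To x$ and its codomain with the
2-cells $q\sigma v\To x$. Then $t$ is precomposition with $\xi v$. So the
adjunction lifts exactly when $\xi$ is invertible. In that case the formula of
the lemma, at the canonical universal element of $SM$, reads
$\bar q\cdot\xi=1$.

Now restrict \eqref{eq:xi} along $TJ$. We have $\tau\sigma TJ=\tau J\mu$ and
$\sigma T(\tau J)=\sigma T(\rho\eta\pi)=\rho T\pi$, so
\[
p\xi TJ\cdot\tau J\mu=\zeta(\pi Ta)\cdot\rho T\pi=\zeta(\pi Ta\circ T\pi)
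=\zeta(\alpha\cdot\pi\mu)=p\alpha\cdot\tau J\mu .
\]
Therefore $\xi TJ=\alpha$, and \eqref{eq:detect} completes the proof.
\end{proof}

\begin{theorem}[Adjoint-pseudo-algebra property]\label{thm:kz}
For a strict $T$-algebra $A$, the adjunction given by the canonical universal
element of $RA$ is $R\varepsilon_A\dashv\zeta_{RA}$, with identity counit. In
particular $\nu_M\dashv\zeta_{SM}$ with identity counit for every $M\in\LL$.
\end{theorem}

\begin{proof}
Here $\kappa$ and $\alpha$ are identities. So the adjunction lifts,
$q\zeta=1$ in $\LL$, and $\bar q=1$ by \eqref{eq:detect}. Thus $q$ comes from a
strict morphism $FRA\to A$ whose transpose is the identity of $RA$, and that
morphism is $\varepsilon_A$. For the last statement take $A=FM$.
\end{proof}

\begin{theorem}[Representability]\label{thm:rep}
For $M\in\LL$, Proposition~\ref{prop:key} gives a bijection between
\begin{enumerate}
\item pairs $(a,\pi)$ with $\pi\in M(1,a)$ universal and $\alpha$ invertible,
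and
\item adjunctions $s\dashv\zeta_M$ in $\LL$ with invertible counit.
\end{enumerate}
In particular, such an adjunction exists if and only if $M$ is a representable
bimodule and $TM\bullet M\To\mu_\#\bullet M$ is invertible.
\end{theorem}

\begin{proof}
Let $s\dashv\zeta$ have unit $\tau'$ and invertible counit. By
Lemma~\ref{lem:lift} and the second equation in \eqref{eq:counit},
$\psi\mapsto\zeta\psi$ is a bijection from $M(u,x)$ to the 2-cells $Ju\To px$.
Put $a=sJ$, and let $\pi\in M(1,a)$ be the unique element with
$\zeta\pi=\tau'J$. It is universal, because
$\zeta(\gamma\cdot\pi u)=p\gamma\cdot\tau'Ju$ and $\tau'$ is a unit. No other
pair can give rise to $s\dashv\zeta$, by Proposition~\ref{prop:key}(1).

Let $q\dashv p$ be the adjunction in $\K$ given by $(a,\pi)$. Since
$\tau J=\tau'J$, the canonical isomorphism $q\cong s$ of left adjoints is an
identity after restriction along $J$. By \eqref{eq:detect} it is an identity,
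so the two adjunctions coincide in $\K$. Hence $q\dashv p$ lifts, which makes
$\alpha$ invertible, and its unique lift is $s\dashv\zeta$.
\end{proof}

\subsection{Monadicity}
\label{sec:monadicity}

We use the following standard facts about an arbitrary 2-monad $(S,\zeta,\nu)$
for which $\nu_M\dashv\zeta_{SM}$ with identity counit for all $M$
\cite{Str74,Koc95,Mar97}; see also \cite[\S6]{KL97}.
\begin{itemize}
\item Pseudo-algebra structures on $M$ are in bijection with adjunctions
$s\dashv\zeta_M$ with invertible counit. The counit is the unit constraint.
\item Every 1-cell $f$ between pseudo-algebras $(M,s)$ and $(M',s')$ has
exactly one lax morphism structure $\tilde f:s'Sf\To fs$. It is the mate of
$(Sf)\zeta=\zeta'f$, so it is determined by
$\zeta'\tilde f\cdot\tau'Sf=(Sf)\tau$, where $\tau$ and $\tau'$ are the units.
Every 2-cell is an algebra 2-cell.
\end{itemize}
The associativity constraint of $(M,s)$ makes $s:SM\to M$ a strong morphism, so
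this constraint is $\tilde s:sSs\To s\nu$.

\begin{theorem}[Monadicity]\label{thm:monadicity}
Restriction of structure along $J$, namely $(M,s)\mapsto(X,sJ)$, gives
2-equivalences
\begin{center}
\fbox{$\Ps{S}\simeq\Ps{T}$}\qquad\fbox{$\Alg{S}\simeq\Alg{T}$}
\end{center}
and also $\Ps{S}_l\simeq\Ps{T}_l$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:kz} and~\ref{thm:rep} and the facts above, $\Ps{S}_l$ is
isomorphic to the full sub-2-category of $\Rep$ on the objects with invertible
associator. Lemma~\ref{lem:dict} then gives a 2-functor
\[
\Phi:\Ps{S}_l\to\Ps{T}_l,\qquad (M,s)\mapsto(X,sJ,\kappa,\alpha),
\]
which is surjective on objects and an isomorphism on hom-categories. It remains
to see that $\Phi$ preserves and reflects strong morphisms, strict morphisms
and strict algebras.

Restrict the equation determining $\tilde f$ along $J$. Using $(Ff)J=J'Tf$ and
$\tau J=\zeta\pi$, we get
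\[
p'\tilde fJ\cdot\tau'J'Tf=(Ff)(\zeta\pi)=\zeta'(f\pi)
=p'\bar f\cdot\tau'J'Tf .
\]
Hence $\tilde fJ=\bar f$. By \eqref{eq:detect}, $f$ is strong, or strict, for
$S$ exactly when it is so for $T$.

The constraints of $(M,s)$ are $\kappa$ and $\tilde s$. By
Theorem~\ref{thm:kz}, the free algebra $(SM,\nu)$ corresponds to the canonical
universal element of $RFM$. So the previous paragraph, applied to $f=s$, and
Proposition~\ref{prop:key}(2) give
\[
\tilde s\,J_{SM}\,TJ_M=\bar s\,TJ_M=\alpha^{-1}.
\]
By \eqref{eq:detect}, used twice, $\tilde s$ is an identity exactly when
$\alpha$ is. Thus $(M,s)$ is strict exactly when $\Phi(M,s)$ is. These formulas
also show that all the structure cells of $\Phi(M,s)$ and $\Phi f$ are obtained
by restriction along $J$.
\end{proof}

By Theorem~\ref{thm:kz}, $\Phi$ takes $(RA,R\varepsilon_A)$ to $A$. So the
comparison 2-functor $\Alg{T}\to\Alg{S}$ is itself a 2-equivalence, that is,
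$R$ is monadic. This completes the proof of statements (1)--(4) of the
introduction.

\begin{remark}[Full faithfulness of the unit]
It is also stated in \cite[\S5.1]{Her01} that $\zeta$ is fully faithful. The
argument there uses that Kleisli objects are \emph{effective}, meaning that
$\rho$ identifies $P$ with $J\downarrow J$, as it does for categories and
internal categories. In that case the 2-cells $Ju\To J\eta x$ are the elements
of $P(u,\eta x)$. These are the $\eta\psi$ with $\psi\in M(u,x)$, because
$\eta$ is cartesian. So $\zeta$ is indeed fully faithful, and the counit of any
adjunction $s\dashv\zeta$ is automatically invertible.

Full faithfulness does not follow from Assumption~\ref{ass} alone. Let $\K$ be
the category of sets, with only identity 2-cells, and let $T$ be the free
monoid monad. Bimodules are spans, and Kleisli objects are sets of connected
components, which $T$ preserves. The free non-symmetric operad on two binary
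operations is an object of $\LL$, and $\zeta$ identifies the two operations.
Our proof uses neither effectivity nor full faithfulness of $\zeta$, so it
covers this case as well.
\end{remark}

\end{document}
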